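\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\inc}{\operatorname{inc}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tcf}{\operatorname{tcf}}
\newcommand{\on}{{\restriction}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\LL}{\mathbf L}
\newcommand{\VV}{\mathbf V}
\newcommand{\Z}{\mathbb Z}

\title[Antichains in powers of linear orders]
{Antichains in powers of linear orders, without cardinal arithmetic}
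\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For which $\lambda$ and $n\ge2$ is there a linear order $L$ such that
antichains of size $\lambda$ occur in $L^{n+1}$ but not in $L^n$?
We prove the following.
\begin{enumerate}
\item In ZFC, such orders exist for all $n$ whenever $\lambda$ is the
successor of a singular cardinal. This removes the arithmetic hypothesis
from a theorem of Goldstern and Shelah.
\item They exist for all $n$ and every regular $\lambda\ge\aleph_2$
that is not weakly compact in the constructible universe. Neither
restriction on the regular cardinal $\lambda$ can be dropped.
\item If $\VV=\LL$, we determine all pairs $(\lambda,n)$ for which they
exist.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
An \emph{antichain} of a partial order $P$ is a subset in which no two
distinct elements are comparable, and $\inc(P)$ is the least cardinal
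that is not the size of an antichain. Powers of a linear order are ordered
coordinatewise.

For an infinite cardinal $\lambda$ and $2\le n<\omega$, we write
$\Sep(\lambda,n)$ if there is a linear order $L$ of size $\lambda$ with
$$\inc(L^n)\le\lambda<\inc(L^{n+1}).$$
\end{Definition}

The question whether $\inc(L^n)$ can depend on $n\ge2$ goes back to Haviar
and Plo\v s\v cica \cite{HP}. Farley \cite{Fa} proved $\Sep(\lambda,2)$ for
all singular $\lambda$.

Goldstern and Shelah \cite{GS} turned to regular cardinals. They proved
$\Sep(\lambda,n)$ for all $n$ when $\lambda$ is the true cofinality, modulo
bounded sets, of the product of an increasing sequence $(\lambda_i:i<\mu)$
of regular cardinals satisfying
\begin{equation}\label{arith}
\Bigl|\prod_{i<j}\lambda_i\Bigr|<\lambda_j\qquad\text{for all }j<\mu .
\end{equation}
This applies to $\lambda=\nu^+$ if $\nu$ is singular and
$\chi^{<\cf(\nu)}<\nu$ for all $\chi<\nu$. For other patterns, including
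examples at $\aleph_1$, they used forcing.

Two later results bear on the problem. Carroy, Levine and Notaro
\cite{CLN} construct from CH a set of reals that is $n$-entangled but not
$(n+1)$-entangled, and $\Sep(\aleph_1,n)$ can be read off from this.
Inamdar and Rinot \cite[Theorem~A]{IR} construct strong colourings of the
meets in a $\kappa^+$-Aronszajn tree, assuming that $\kappa$ is regular,
uncountable and not ineffable, and that a special $\kappa^+$-Aronszajn tree
exists. Combined with the construction of \cite{GS}, their colourings give
$\Sep(\kappa^+,n)$. They also announce such colourings under
$\square_\kappa$ and, in the constructible universe $\LL$, at uncountable
regular cardinals that are neither weakly compact nor subtle.

Our first result needs no assumption beyond ZFC:
\begin{quote}
If $\lambda$ is the successor of a singular cardinal, then
$\Sep(\lambda,n)$ holds for all $n\ge 2$.
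\end{quote}
More generally, $\lambda$ may be any cardinal in the pcf of a progressive
set of smaller regular cardinals. This is proved in section~\ref{zfc}.

Section~\ref{square} reaches regular cardinals that have no such
representation:
\begin{quote}
If $\lambda\ge\aleph_2$ is regular and not weakly compact in $\LL$, then
$\Sep(\lambda,n)$ holds for all $n\ge2$.
\end{quote}
The proof walks along an arbitrary $\square(\lambda)$-sequence and, unlike
that of \cite{IR}, uses no club guessing. Its main point is that the number
of steps of a walk, reduced modulo a prime $q$, is a sufficiently strong
colouring for all but finitely many $q$.

In section~\ref{other} we show that $\Sep(\lambda,n)$ fails at weakly
compact cardinals, and at $\aleph_1$ under PFA. We also treat singular
$\lambda$, and obtain the complete answer under $\VV=\LL$.

One case remains open. We do not know whether $\Sep(\lambda,n)$ can fail
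at a regular $\lambda\ge\aleph_2$ that is not weakly compact. By our
results such a $\lambda$ would be weakly compact in $\LL$, and would not be
the successor of a singular cardinal.

\section{The linear order}\label{order}

We use the ordered sum from \cite{GS}, with one change: whether a
comparison is reversed may depend on the value at the first difference,
and not only on its position.

\begin{Setup}\label{setup}
Let $\lambda$ be regular and $n\ge2$. Let $(f_\alpha:\alpha<\lambda)$ be
distinct ordinal-valued functions on a set $I$ of ordinals, and let
$h(i,u)\in\{0,\dots,n\}$ be given for $i\in I$ and ordinals $u$.

Suppose that $f_\alpha$ and $f_\beta$ first differ at $i$. If
$f_\alpha(i)<f_\beta(i)$, we write $\alpha\lhd\beta$ and put
$$v(\alpha,\beta)=f_\alpha(i),\qquad c(\alpha,\beta)=h(i,f_\alpha(i)).$$
\end{Setup}

\begin{Definition}
Let $\ell\le n$. For $\alpha\lhd\beta$, put $\alpha<_\ell\beta$ if
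$c(\alpha,\beta)\ne\ell$, and $\beta<_\ell\alpha$ otherwise. Let $L$ be the
ordered sum $(\lambda,<_0)+\dots+(\lambda,<_n)$. Its elements are written
as pairs $(\ell,\alpha)$.
\end{Definition}

Each $<_\ell$ is a linear order. Indeed, it is the lexicographic order
obtained by arranging the values at each $i\in I$ as follows: first the $u$
with $h(i,u)\neq\ell$ in increasing order, then the others in decreasing
order.

\begin{Lemma}\label{criterion}
Assume the following.
\begin{itemize}
\item[$(*)$] For all injections $\xi_1,\dots,\xi_n:\lambda\to\lambda$ and
all $\ell_1,\dots,\ell_n\le n$ there are $\beta,\beta'<\lambda$ such that,
for $k=1,\dots,n$,
$$\xi_k(\beta)\lhd\xi_k(\beta')\quad\text{and}\quad
c(\xi_k(\beta),\xi_k(\beta'))\ne\ell_k .$$
\end{itemize}
Then $L$ witnesses $\Sep(\lambda,n)$.
\end{Lemma}

\begin{proof}
The tuples $((0,\alpha),\dots,(n,\alpha))$ form an antichain in $L^{n+1}$:
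if $\alpha\lhd\beta$, then exactly one of the $n+1$ orders puts $\beta$
below $\alpha$.

Now let $(t_\beta:\beta<\lambda)$ be distinct elements of $L^n$. Since
$\lambda$ is regular, we may pass to a subsequence on which the $k$-th
coordinate of $t_\beta$ is $(\ell_k,\xi_k(\beta))$, with each $\xi_k$
constant or injective. Apply $(*)$, using the identity in place of each
constant $\xi_k$. We get $\beta\neq\beta'$ with $t_\beta\le t_{\beta'}$.
\end{proof}

\section{A ZFC proof}\label{zfc}

For a set $\ga$ of regular cardinals, $\pcf(\ga)$ is the set of
cofinalities of the ultraproducts $\prod\ga/D$. Thus
$\pcf(x\cup y)=\pcf(x)\cup\pcf(y)$, and $\pcf(x)=x$ for finite $x$. The
set $\ga$ is \emph{progressive} if $|\ga|<\min\ga$.

\begin{Theorem}\label{main}
Assume that
\begin{enumerate}
\item $\ga$ is a progressive set of regular cardinals below $\lambda$,
\item $\lambda\in\pcf(\ga)$.
\end{enumerate}
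Then $\Sep(\lambda,n)$ holds for every $n\ge2$.
\end{Theorem}

\begin{Remark}
The theorem applies whenever $\lambda$ is the true cofinality of
$\prod_{i<\mu}\lambda_i$ modulo bounded sets, for an increasing sequence of
regular cardinals with $\mu<\sup_i\lambda_i$. Condition (\ref{arith}) is
not needed. Shelah proved that $\nu^+$ has such a representation for every
singular $\nu$ \cite[II, 1.5]{Sh}. So the theorem covers all successors of
singular cardinals.
\end{Remark}

We use the following results of Shelah \cite{Sh}. For (1)--(4) see also
\cite{AM}. Items (5) and (6) are from \cite[II, 2.3]{Sh} and
\cite[II, 3.4 and 3.5]{Sh}.

\begin{Fact}\label{pcf}
Let $\ga$ be a nonempty set of regular cardinals with $|\ga|^+<\min\ga$.
\begin{enumerate}
\item $\pcf(\ga)$ has a maximum. If $\gb\subseteq\pcf(\ga)$ is nonempty and
$|\gb|<\min\ga$, then $\pcf(\gb)$ has a maximum and is contained in
$\pcf(\ga)$.
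\item For each $\tau\in\pcf(\ga)$ there is $B_\tau\subseteq\ga$ with
$\max\pcf(B_\tau)=\tau$ and $\tau\notin\pcf(\ga\setminus B_\tau)$.
\item If $\lambda=\max\pcf(\ga)$, then
$\cJ=\{x\subseteq\ga:\lambda\notin\pcf(x)\}$ is a proper ideal, and
$\prod\ga$ has a \emph{scale} of length $\lambda$ modulo $\cJ$, that is,
a $<_\cJ$-increasing cofinal sequence $(f_\alpha:\alpha<\lambda)$.
\item (Localization.) If $\gb$ is as in (1) and $\tau\in\pcf(\gb)$, then
$\tau\in\pcf(\gb')$ for some $\gb'\subseteq\gb$ with $|\gb'|\le|\ga|$.
\item (No holes.) If $\theta$ is regular,
$\sup\ga<\theta\le\max\pcf(\ga)$ and $\tau<\min\ga$, then
$\theta\in\pcf(\gb)$ for some set $\gb$ of at most $|\ga|$ regular
cardinals in $(\tau,\sup\ga]$.
\item If $\pcf(\ga\cap\theta)\subseteq\theta$ for all $\theta\in\ga$, then
the scale in (3) can be chosen so that
\begin{equation}\label{few}
|\{f_\alpha\on(\ga\cap\theta):\alpha<\lambda\}|<\theta
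\qquad\text{for all }\theta\in\ga.
\end{equation}
\end{enumerate}
\end{Fact}

The first lemma is the argument of \cite{GS}, stated for an arbitrary
ideal. This way of using scales goes back to Todorcevic \cite{To86}.

\begin{Lemma}\label{scale}
Let $\ga$ be a set of regular cardinals and $\cJ$ an ideal on $\ga$.
Suppose that $\ga$ is the disjoint union of sets $A_0,\dots,A_n\notin\cJ$,
and that $\prod\ga$ has a scale modulo $\cJ$, of regular length $\lambda$,
satisfying {\rm(\ref{few})}. Then $\Sep(\lambda,n)$ holds.
\end{Lemma}

\begin{proof}
Use the scale in \ref{setup}, with $I=\ga$ and $h(\theta,u)=\ell$ for
$\theta\in A_\ell$. Let $\xi_k,\ell_k$ be as in $(*)$, and put
$$g_\beta(\theta)=\min_k f_{\xi_k(\beta)}(\theta),\qquad
x=\{\theta\in\ga:\sup_{\beta<\lambda}g_\beta(\theta)<\theta\}.$$
Choose $e\in\prod\ga$ that bounds all the $g_\beta$ on $x$. For large
$\beta$ all the $\xi_k(\beta)$ are so large that $e<_\cJ g_\beta$. Hence
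$x\in\cJ$.

Take $\ell\le n$ different from $\ell_1,\dots,\ell_n$, and
$\theta\in A_\ell\setminus x$. Sort the ordinals $\beta<\lambda$ according
to the tuple $(f_{\xi_k(\beta)}\on(\ga\cap\theta):k=1,\dots,n)$. There are
fewer than $\theta$ classes, so $g_\beta(\theta)$ is unbounded in $\theta$
on one of them. In that class choose $\beta,\beta'$ with
$g_{\beta'}(\theta)>\max_k f_{\xi_k(\beta)}(\theta)$. For each $k$ the
functions $f_{\xi_k(\beta)}$ and $f_{\xi_k(\beta')}$ first differ at
$\theta$. So $\xi_k(\beta)\lhd\xi_k(\beta')$, with colour $\ell\ne\ell_k$.
\end{proof}

To obtain (\ref{few}) we will change the set $\ga$. After that the ideal
need not be the ideal of bounded sets, so the sets $A_\ell$ also have to be
found. The next two lemmas do this. They are variations on Shelah's use of
pcf theory for entangled sequences of linear orders
\cite[\S\S3, 5]{Sh462}, and we claim no priority for them.

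\begin{Lemma}\label{primitive}
Under the assumptions of theorem~\ref{main}, the set $\ga$ can be chosen so
that $|\ga|^+<\min\ga$, $\lambda=\max\pcf(\ga)$, and
$\pcf(\ga\cap\theta)\subseteq\theta$ for all $\theta\in\ga$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be the size of the given set; it is infinite. Call a regular
$\theta>\sigma^+$ \emph{primitive} if it is not in $\pcf(\gb)$ for any set
$\gb$ of at most $\sigma$ regular cardinals in $(\sigma^+,\theta)$. The
given set, with $\sigma^+$ removed, shows that $\lambda$ is not primitive.

Every regular $\theta>\sigma^+$ lies in $\pcf(\ga_\theta)$ for some set
$\ga_\theta$ of at most $\sigma$ primitive cardinals $\le\theta$. This is
proved by induction. If $\theta$ is primitive, take $\{\theta\}$.
Otherwise take a witness $\gb$, put
$\ga_\theta=\bigcup_{\chi\in\gb}\ga_\chi$, and use \ref{pcf}(1).

By \ref{pcf}(2) there is $\ga\subseteq\ga_\lambda$ with
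$\max\pcf(\ga)=\lambda$, and $\ga\subseteq\lambda$ because $\lambda$ is not
primitive. If $\theta\in\ga$, then $\sup(\ga\cap\theta)<\theta$. Were
$\max\pcf(\ga\cap\theta)\ge\theta$, then \ref{pcf}(5) with $\tau=\sigma^+$
would show that $\theta$ is not primitive.
\end{proof}

\begin{Lemma}\label{split}
If $|\ga|^+<\min\ga$ and $\lambda\in\pcf(\ga)\setminus\ga$, then there are
pairwise disjoint $x_m\subseteq\ga$ $(m<\omega)$ with
$\lambda\in\pcf(x_m)$ for all $m$.
\end{Lemma}

\begin{proof}
Shrinking $\ga$, we may assume that $\lambda=\max\pcf(\ga)$, and that every
$x\subseteq\ga$ with $\lambda\in\pcf(x)$ has size $\sigma:=|\ga|$. Note
that $\sigma$ is infinite. Fix sets $B_\tau$ as in \ref{pcf}(2).

For $\cC\subseteq[\ga]^\sigma$, call $x\subseteq\ga$ \emph{$\cC$-large} if
$|x\cap y|=\sigma$ for all $y\in\cC$. If $|\cC|\le\sigma$, a recursion of
length $\sigma$ produces infinitely many pairwise disjoint $\cC$-large
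sets. Let $G$ be the set of those $\theta\in\pcf(\ga)$ for which there is
$\cC$ of size at most $\sigma$ such that $\theta\in\pcf(x)$ for every
$\cC$-large $x$. It suffices to show that $\lambda\in G$. Observe:
\begin{itemize}
\item[(a)] If $\gb\subseteq G$ and $|\gb|\le\sigma$, then
$\pcf(\gb)\subseteq G$. For this, take the union of the witnessing families
and use \ref{pcf}(1).
\item[(b)] If $y\in[\ga]^\sigma$, then $G\cap\pcf(y)\neq\emptyset$. Indeed,
choose $z\in[y]^\sigma$ with $\theta=\max\pcf(z)$ least possible. Then
$\{z\}$ witnesses $\theta\in G$.
\end{itemize}

\subsubsection*{Subclaim}
If $T\subseteq\pcf(\ga)\cap\lambda$ and $|T|\le\sigma$, then some
$\theta\in G$ lies in $\pcf(\ga\setminus B_\tau)$ for all $\tau\in T$.

\begin{proof}[Proof of the subclaim]
For finite $F\subseteq T$, the set $y_F=\ga\setminus\bigcup_{\tau\in
F}B_\tau$ has $\lambda$ in its pcf, so it has size $\sigma$. By (b) choose
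$\chi_F\in G\cap\pcf(y_F)$. Let $\gb$ be the set of all $\chi_F$. The sets
$\gb_\tau=\{\chi_F:\tau\in F\}$, for $\tau\in T$, have the finite
intersection property, so they belong to an ultrafilter $D$ on $\gb$. Put
$\theta=\cf(\prod\gb/D)$. Then $\theta\in G$ by (a), and
$\theta\in\pcf(\gb_\tau)\subseteq\pcf(\ga\setminus B_\tau)$ for
$\tau\in T$.
\end{proof}

Suppose that $\lambda\notin G$. We choose $\theta_\iota\in G$ for
$\iota<\sigma^+$, writing
$$\tau(\zeta,\varepsilon)=
\max\pcf\{\theta_\iota:\zeta\le\iota<\varepsilon\}
\qquad(\zeta<\varepsilon\le\sigma^+).$$
For $\varepsilon<\sigma^+$ this cardinal is in $G$ by (a), hence below
$\lambda$. So the subclaim lets us choose $\theta_\iota$ such that
\begin{equation}\label{free}
\theta_\iota\in\pcf(\ga\setminus B_{\tau(\zeta,\varepsilon)})
\qquad\text{whenever }\zeta<\varepsilon\le\iota .
\end{equation}
The value $\tau(\zeta,\sigma^+)$ does not increase with $\zeta$. Fix
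$\zeta$ from which on it is constant, equal to $\tau$. By localization,
$\tau=\tau(\zeta,\varepsilon)$ for some $\varepsilon\in(\zeta,\sigma^+)$.
Now (\ref{free}) and \ref{pcf}(1) give
$\tau=\tau(\varepsilon,\sigma^+)\in\pcf(\ga\setminus B_\tau)$, contrary to
the choice of $B_\tau$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Choose $\ga$ as in \ref{primitive}. By \ref{pcf}(3) and (6) there is a
scale of length $\lambda$ modulo $\cJ$ that satisfies (\ref{few}). By
\ref{split} we can partition $\ga$ into $n+1$ sets outside $\cJ$. Apply
\ref{scale}.
\end{proof}

\section{A proof from square}\label{square}

A \emph{$C$-sequence} on $\lambda$ is a sequence
$(C_\alpha:\alpha<\lambda)$ in which $C_0=\emptyset$,
$C_{\alpha+1}=\{\alpha\}$, and $C_\alpha$ is a club of $\alpha$ for limit
$\alpha$. The principle $\square(\lambda)$ asserts that there is a
$C$-sequence such that $C_\delta=C_\alpha\cap\delta$ whenever
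$\delta<\alpha$ is a limit point of $C_\alpha$, but no club
$D\subseteq\lambda$ satisfies $C_\delta=D\cap\delta$ at all its limit
points $\delta$.

\begin{Theorem}\label{walks}
Let $\lambda\ge\aleph_2$ be regular. Assume that
\begin{enumerate}
\item $\square(\lambda)$ holds, or
\item $\lambda$ is the successor of a regular cardinal, and there is a
special $\lambda$-Aronszajn tree.
\end{enumerate}
Then $\Sep(\lambda,n)$ holds for every $n\ge2$.
\end{Theorem}

By work of Jensen \cite{Je} and Todorcevic \cite{To87}, $\square(\lambda)$
holds for every uncountable regular $\lambda$ that is not weakly compact in
$\LL$. Hence:

\begin{Corollary}\label{inL}
If $\lambda\ge\aleph_2$ is regular and $\Sep(\lambda,n)$ fails for some
$n\ge2$, then $\lambda$ is weakly compact in $\LL$.
\end{Corollary}

Both cases of the theorem will be derived from the following situation.

\begin{Setup}\label{cseq}
The cardinal $\lambda$ is regular and uncountable, $S\subseteq\lambda$ is a
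stationary set of limit ordinals, and $(C_\alpha:\alpha<\lambda)$ is a
$C$-sequence such that:
\begin{itemize}
\item[(C1)] $|\{C_\alpha\cap\xi:\alpha<\lambda\}|<\lambda$ for all
$\xi<\lambda$;
\item[(C2)] if $\delta\in S$ and $C_\alpha\cap\delta$ is unbounded in
$\delta$, then $C_\alpha\cap\delta=C_\delta$;
\item[(C3)] for every club $D\subseteq\lambda$ there is $\xi<\lambda$ such
that $D\cap\xi$ is contained in no $C_\alpha$.
\end{itemize}
\end{Setup}

A $\square(\lambda)$-sequence has these properties for any $S$. Property
(C2) is clear. For (C1), each $C_\alpha\cap\xi$ is the union of a finite
subset of $\xi$ and some $C_\delta$ with $\delta\le\xi$. If $D$ violated
(C3), we would have $D\cap\delta\subseteq C_\delta$ for all limit points
$\delta$ of $D$. These $C_\delta$ would end-extend one another, and their
union would be a club of the kind excluded by $\square(\lambda)$.

In case (2), let $\lambda=\kappa^+$. By Jensen's equivalence of special
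trees and weak square \cite{Je}, there is a $C$-sequence satisfying (C1) in
which all order types are at most $\kappa$. The bound on order types gives
(C3). It also gives (C2) for $S=\{\delta<\lambda:\cf(\delta)=\kappa\}$,
since no $\delta\in S$ is a limit point of $C_\alpha$ with $\alpha>\delta$.

So in both cases we may assume, in addition to \ref{cseq}, that
\begin{itemize}
\item[(C4)] every $\delta\in S$ has uncountable cofinality.
\end{itemize}
This will be used only in \ref{primes}.

\begin{Definition}
For $\xi\le\alpha<\lambda$, the \emph{walk} from $\alpha$ to $\xi$ is the
sequence $\alpha=\alpha_0>\dots>\alpha_r=\xi$ given by
$\alpha_{i+1}=\min(C_{\alpha_i}\setminus\xi)$. Put $f_\alpha(\xi)=r$. For
$\alpha<\xi<\lambda$ put $f_\alpha(\xi)=0$.
\end{Definition}

Thus $f_\alpha(\xi)$ is Todorcevic's $\rho_2(\xi,\alpha)$. The functions
$f_\alpha:\lambda\to\omega$ are distinct, as $f_\alpha(\xi)>0$ exactly when
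$\xi<\alpha$. We use $\lhd$ and $v$ from \ref{setup} for them. The next
lemma collects versions of standard properties of walks \cite{To87,To07}.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item $|\{f_\alpha\on\xi:\alpha<\lambda\}|<\lambda$ for all $\xi<\lambda$.
\item For $\delta\in S$ and $\alpha\ge\delta$ there are $\eta<\delta$ and a
unique number $o(\delta,\alpha)<\omega$ such that
\begin{equation}\label{tail}
f_\alpha(\zeta)=o(\delta,\alpha)+f_\delta(\zeta)
\qquad\text{for }\eta\le\zeta<\delta.
\end{equation}
We have $f_\alpha(\delta)\le o(\delta,\alpha)+1$, and for the same $\eta$,
\begin{equation}\label{cocycle}
o(\gamma,\alpha)=o(\delta,\alpha)+o(\gamma,\delta)
\qquad\text{for }\gamma\in S,\ \eta<\gamma<\delta.
\end{equation}
\item There are no unbounded $A\subseteq\lambda$ and $k<\omega$ such that
for every $\gamma<\lambda$, some $\alpha\ge\gamma$ satisfies
$f_\alpha\le k$ on $A\cap\gamma$.
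\end{enumerate}
\end{Lemma}

\begin{proof}
(1) It suffices to consider $\alpha\ge\xi$. Let $\alpha_0>\dots>\alpha_r$
be the walk from $\alpha$ to $\xi$. Given $\zeta<\xi$, let $i\le r$ be
least such that $C_{\alpha_i}$ meets $[\zeta,\xi)$. The walk from $\alpha$
to $\zeta$ begins with $\alpha_0,\dots,\alpha_i$ and continues with
$\min((C_{\alpha_i}\cap\xi)\setminus\zeta)$. So $f_\alpha\on\xi$ is
determined by the finite sequence $(C_{\alpha_i}\cap\xi:i\le r)$. Now use
(C1).

(2) Let $\alpha_0>\dots>\alpha_r$ be the walk from $\alpha$ to $\delta$,
and let $i\le r$ be least such that $C_{\alpha_i}\cap\delta$ is unbounded
in $\delta$. If $i<r$, then $\delta\in C_{\alpha_i}$, so $i=r-1$. Choose
$\eta<\delta$ with $C_{\alpha_j}\cap\delta\subseteq\eta$ for all $j<i$. For
$\eta\le\zeta<\delta$ the walk from $\alpha$ to $\zeta$ reaches $\alpha_i$
in $i$ steps. By (C2) it then continues like the walk from $\delta$ to
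$\zeta$. So $o(\delta,\alpha)=i$ works. For (\ref{cocycle}), apply
(\ref{tail}) to the pairs $(\delta,\alpha)$ and $(\gamma,\delta)$, at all
sufficiently large $\zeta<\gamma$.

(3) Take a counterexample with $k$ least; clearly $k\ge1$. Let $\Gamma$ be
the set of limit ordinals $\gamma$ for which some $\alpha>\gamma$ satisfies
$\gamma\notin C_\alpha$ and $f_\alpha\le k$ on $A\cap\gamma$.

Suppose that a club $D$ of limit ordinals misses $\Gamma$. For any $\xi$
take $\alpha\ge\xi$ with $f_\alpha\le k$ on $A\cap\xi$. Then
$D\cap\xi\subseteq C_\alpha$, contradicting (C3). So $\Gamma$ is
stationary.

If $\alpha$ witnesses $\gamma\in\Gamma$, then
$C_\alpha\cap\gamma\subseteq\eta_\gamma$ for some $\eta_\gamma<\gamma$. The
ordinal $\alpha'=\min(C_\alpha\setminus\gamma)$ satisfies
$f_{\alpha'}=f_\alpha-1$ on $[\eta_\gamma,\gamma)$. By Fodor's lemma,
$\eta_\gamma=\eta$ is constant for unboundedly many $\gamma$. Then
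$A\setminus\eta$ and $k-1$ form a counterexample, contrary to the
minimality of $k$.
\end{proof}

\begin{Lemma}\label{tuples}
Let $\Gamma\subseteq S$ be stationary and $K$ a finite set. Suppose that
$\alpha_k(\gamma)\in[\gamma,\lambda)$ is given for $\gamma\in\Gamma$ and
$k\in K$. Then there are unbounded $B_0,B_1\subseteq\Gamma$ and $u<\omega$
such that for all $\gamma\in B_0$, $\gamma'\in B_1$ and $k\in K$,
$$\alpha_k(\gamma)\lhd\alpha_k(\gamma')\quad\text{and}\quad
v(\alpha_k(\gamma),\alpha_k(\gamma'))=o(\gamma,\alpha_k(\gamma))+u .$$
\end{Lemma}

\begin{proof}
By Fodor's lemma and \ref{basic}(1),(2) there are a stationary
$B\subseteq\Gamma$ and $\eta<\min B$ such that, for $\gamma\in B$ and each
$k$:
\begin{itemize}
\item $f_{\alpha_k(\gamma)}\on\eta$ and $o_k:=o(\gamma,\alpha_k(\gamma))$
do not depend on $\gamma$;
\item $f_{\alpha_k(\gamma)}=o_k+f_\gamma$ on $[\eta,\gamma)$.
\end{itemize}
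Call $s:[\eta,\xi)\to\omega$ \emph{popular} if $s\subseteq f_\gamma$ for
unboundedly many $\gamma\in B$. By \ref{basic}(1) there is a popular
function for each $\xi>\eta$. If it were always unique, the popular
functions would have a common extension to $[\eta,\lambda)$. That extension
would be constant on an unbounded set, contradicting \ref{basic}(3).

So there are $\zeta\ge\eta$ and popular $s_0,s_1$ on $[\eta,\zeta]$ that
agree below $\zeta$ and satisfy $s_0(\zeta)<s_1(\zeta)$. Put $u=s_0(\zeta)$
and $B_j=\{\gamma\in B:\gamma>\zeta,\ s_j\subseteq f_\gamma\}$. For
$\gamma\in B_0$ and $\gamma'\in B_1$, the functions $f_{\alpha_k(\gamma)}$
and $f_{\alpha_k(\gamma')}$ first differ at $\zeta$, where their values are
$o_k+s_0(\zeta)$ and $o_k+s_1(\zeta)$.
\end{proof}

We have no control over the number $u$. We will compensate by varying the
offsets $o(\gamma,\alpha)$ modulo a prime.

\begin{Definition}
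A prime $q$ is \emph{bad} if there are a club $E\subseteq\lambda$ and an
unbounded $B\subseteq\lambda$ with the following property: for each
$\gamma\in E\cap S$, the residue of $o(\gamma,\alpha)$ modulo $q$ is the
same for all $\alpha\in B$ above $\gamma$.
\end{Definition}

\begin{Claim}\label{primes}
Under (C4), only finitely many primes are bad.
\end{Claim}

\begin{proof}
Suppose that $Q$ is an infinite set of bad primes. For $q\in Q$ fix
witnesses $E_q,B_q$, and let $r_q(\gamma)$ be the common residue at
$\gamma$. Put $T=S\cap\bigcap_{q\in Q}E_q$, a stationary set.

Let $\delta\in T$ and $q\in Q$. Applying (\ref{cocycle}) to some
$\alpha\in B_q$ above $\delta$, we get
\begin{equation}\label{cong}
o(\gamma,\delta)\equiv r_q(\gamma)-r_q(\delta)\pmod q
\end{equation}
for all sufficiently large $\gamma\in T\cap\delta$. As
$\cf(\delta)>\omega$, one bound below $\delta$ serves for all $q\in Q$.
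By Fodor's lemma there are a stationary $T'\subseteq T$ and $\eta<\lambda$
such that (\ref{cong}) holds whenever $q\in Q$, $\delta\in T'$,
$\gamma\in T$ and $\eta<\gamma<\delta$.

Fix $\gamma_0\in T$ above $\eta$. Shrink $T'$ so that it lies above
$\gamma_0$ and $o(\gamma_0,\delta)$ is constant on it. If $\gamma\in T$ is
above $\eta$ and $\delta\in T'$ is above $\gamma$, then
$$o(\gamma,\delta)\equiv o(\gamma_0,\delta)+r_q(\gamma)-r_q(\gamma_0)
\pmod q\qquad\text{for all }q\in Q.$$
The right-hand side does not depend on $\delta$. Since $Q$ is infinite, the
integer $o(\gamma,\delta)$ does not depend on $\delta$ either. It takes a
single value $k$ for all $\gamma$ in some unbounded set $A$. By
\ref{basic}(2), $f_\delta\le k+1$ on $A\cap\delta$ for every
$\delta\in T'$. This contradicts \ref{basic}(3).
\end{proof}

\begin{Claim}\label{onto}
Let $q$ be a prime that is not bad, and let $B\subseteq\lambda$ be
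unbounded. Then for stationarily many $\gamma\in S$ the set
$$R(\gamma)=\{o(\gamma,\alpha)\bmod q:\alpha\in B,\ \alpha>\gamma\}$$
is all of $\Z/q\Z$.
\end{Claim}

\begin{proof}
Given $\delta\in S$, apply (\ref{cocycle}) to finitely many $\alpha\in B$
that realize all of $R(\delta)$. We find $\eta_\delta<\delta$ such that
$$R(\gamma)\supseteq R(\delta)+o(\gamma,\delta)
\qquad\text{for }\gamma\in S,\ \eta_\delta<\gamma<\delta .$$
Let $r$ be the largest number that equals $|R(\delta)|$ for stationarily
many $\delta\in S$. Choose a club $E$ with $|R(\gamma)|\le r$ on $E\cap S$.
Choose a stationary $T\subseteq S$ on which $\eta_\delta=\eta$ and
$R(\delta)=R$ are constant, with $|R|=r$. Comparing sizes, we see that
$$R(\gamma)=R+o(\gamma,\delta)
\qquad\text{for }\gamma\in E\cap S,\ \delta\in T,\ \eta<\gamma<\delta .$$
Suppose that $r<q$. Since $q$ is prime, the nonempty proper subset $R$ of
$\Z/q\Z$ has $q$ distinct translates. So $o(\gamma,\delta)\bmod q$ is
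determined by $R(\gamma)$. Then $E\setminus(\eta+1)$ and $T$ witness that
$q$ is bad, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{walks}]
By \ref{primes} there is a prime $q>n^2$ that is not bad. Choose
$p:\Z/q\Z\to\{0,\dots,n\}$ with all fibres of size at most
$\lceil q/(n+1)\rceil$, and note that
\begin{equation}\label{count}
n\Bigl\lceil\frac q{n+1}\Bigr\rceil\le\frac{n(q+n)}{n+1}<q .
\end{equation}
In \ref{setup} take $I=\lambda$ and $h(\zeta,u)=p(u\bmod q)$ for
$u<\omega$. We verify $(*)$. Let $\xi_k,\ell_k$ be given.

For $\delta\in S$ choose $\beta(\delta)$ with
$\xi_k(\beta(\delta))\ge\delta$ for all $k$. By (\ref{cocycle}) and Fodor's
lemma there are a stationary $B\subseteq S$, an ordinal $\eta<\lambda$ and
numbers $m_1,\dots,m_n$ such that
$$o\bigl(\gamma,\xi_k(\beta(\delta))\bigr)=m_k+o(\gamma,\delta)
\qquad\text{for }\delta\in B,\ \gamma\in S,\ \eta<\gamma<\delta .$$
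By \ref{onto} there is a stationary $\Gamma\subseteq S$ above $\eta$ such
that for $\gamma\in\Gamma$ and $j\in\Z/q\Z$ we can choose
$\delta(\gamma,j)\in B$ above $\gamma$ with
$o(\gamma,\delta(\gamma,j))\equiv j$. Put
$$\alpha_{k,j}(\gamma)=\xi_k\bigl(\beta(\delta(\gamma,j))\bigr),
\qquad\text{so that}\qquad
o(\gamma,\alpha_{k,j}(\gamma))\equiv m_k+j\pmod q.$$
Apply \ref{tuples} to these $nq$ functions. We obtain
$\gamma,\gamma'\in\Gamma$ and $u<\omega$ such that, for all $k$ and $j$,
$$\alpha_{k,j}(\gamma)\lhd\alpha_{k,j}(\gamma')\quad\text{and}\quad
c(\alpha_{k,j}(\gamma),\alpha_{k,j}(\gamma'))=p(m_k+j+u).$$
For each $k$, at most $\lceil q/(n+1)\rceil$ residues $j$ satisfy
$p(m_k+j+u)=\ell_k$. By (\ref{count}), some $j$ satisfies none of these $n$
equations. Then $\beta(\delta(\gamma,j))$ and $\beta(\delta(\gamma',j))$
are as required in $(*)$.
\end{proof}

\section{The other cardinals}\label{other}

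\begin{Theorem}\label{class}
Assume $\VV=\LL$. Let $\lambda$ be an infinite cardinal and $n\ge2$. Then
$\Sep(\lambda,n)$ holds if and only if one of the following is true:
\begin{enumerate}
\item $\lambda$ is regular, uncountable and not weakly compact;
\item $\lambda$ is singular and $n=2$;
\item $\lambda$ is singular, $n=3$, and $\cf(\lambda)$ is uncountable and
not weakly compact.
\end{enumerate}
\end{Theorem}

The three claims below do not assume $\VV=\LL$. We write $X^*$ for the
reverse of a linear order $X$. If $L$ contains copies of both $X$ and
$X^*$, then $L^2$ has an antichain of size $|X|$.

\begin{Claim}\label{wc}
If $\lambda=\aleph_0$ or $\lambda$ is weakly compact, then
$\Sep(\lambda,n)$ fails for all $n\ge2$.
\end{Claim}

\begin{proof}
An antichain of size $\lambda$ in $L^{n+1}$ can be thinned out to a
$\lambda$-sequence whose coordinates are constant or strictly monotone. One
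coordinate must increase and another must decrease. So $L^2$ already has an
antichain of size $\lambda$.
\end{proof}

With \ref{inL}, this shows that a failure of $\Sep$ at a regular cardinal
$\ge\aleph_2$ is equiconsistent with a weakly compact cardinal. Since
$\square(\aleph_1)$ holds in ZFC, the second part of the next claim shows
that \ref{walks} does not extend to $\aleph_1$. The first part also follows
from \cite{CLN}.

\begin{Claim}\label{alephone}
Let $n\ge2$. Then $\Sep(\aleph_1,n)$ is true under CH and false under PFA.
\end{Claim}

\begin{proof}
Assume CH. Choose an increasing sequence $(M_\alpha:\alpha<\omega_1)$ of
countable elementary submodels of $H(\aleph_2)$ that covers the reals,
together with $f_\alpha\in2^\omega\cap M_{\alpha+1}$ Cohen over
$M_\alpha$. In \ref{setup} let $h(i,u)=i\bmod(n+1)$.

Let $\xi_k,\ell_k$ be as in $(*)$. After thinning out and omitting
repetitions among the $\xi_k$, we have functions $\xi_1,\dots,\xi_m$ whose
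values at each $\beta$ are distinct. The closure $Z$ of the set of tuples
$(f_{\xi_1(\beta)},\dots,f_{\xi_m(\beta)})$ belongs to some $M_\alpha$. For
large $\beta$ the tuple is Cohen over $M_\alpha$, so $Z$ has nonempty
interior. Hence $Z$ contains a box $[s_1]\times\dots\times[s_m]$, and we
can arrange that the $s_k$ have a common length $i$ with
$i\bmod(n+1)\notin\{\ell_1,\dots,\ell_n\}$. A tuple in
$\prod_k[s_k{}^\frown0]$ and a tuple in $\prod_k[s_k{}^\frown1]$ witness
$(*)$.

Now assume PFA. Fix a set $X=-X$ of $\aleph_1$ reals and a Countryman line
$C$, that is, an uncountable linear order whose square is a countable union
of chains. By Moore's theorem \cite{Mo}, every uncountable linear order
contains a copy of one of $X,\omega_1,\omega_1^*,C,C^*$.

Suppose that $L^2$ has no uncountable antichain. Then $L$ omits $X$, one of
$\omega_1,\omega_1^*$, and one of $C,C^*$. An uncountable antichain
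$A\subseteq L^{n+1}$ can therefore be thinned out so that each coordinate
is constant, or is injective with range inside a copy of one of the two
remaining types. Two coordinates of the same type induce the same order on
some uncountable subset of $A$. This is clear for $\omega_1$ and
$\omega_1^*$, and for $C$ and $C^*$ it follows from the Countryman
property. After finitely many such steps, the nonconstant coordinates
induce at most two different orders on $A$. So the projection to two
suitable coordinates is an uncountable antichain in $L^2$, a contradiction.
\end{proof}

\begin{Remark}
Under GCH, $\Sep(\lambda,n)$ holds for every infinite successor cardinal
$\lambda=\kappa^+$ and every $n\ge2$. Use \ref{alephone} if
$\kappa=\aleph_0$, and \ref{main} if $\kappa$ is singular. For uncountable
regular $\kappa$ we have $\kappa^{<\kappa}=\kappa$, so there is a special
$\kappa^+$-Aronszajn tree and \ref{walks} applies.
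\end{Remark}

\begin{Claim}\label{singular}
Let $\lambda$ be singular and $\theta=\cf(\lambda)$.
\begin{enumerate}
\item If $\theta$ is uncountable and $\square(\theta)$ holds, then
$\Sep(\lambda,3)$ holds.
\item If $\lambda$ is a strong limit, then $\Sep(\lambda,n)$ fails for all
$n\ge4$. If moreover $\theta=\aleph_0$ or $\theta$ is weakly compact, then
$\Sep(\lambda,3)$ fails as well.
\end{enumerate}
\end{Claim}

\begin{proof}
Fix an increasing sequence $(\lambda_i:i<\theta)$ of regular cardinals
above $\theta$ with supremum $\lambda$.

Suppose first that a linear order $L$ contains copies of $\lambda_i$ and
$\lambda_i^*$ for all $i$. Choose increasing sequences
$(a_{i,\xi}:\xi<\lambda_i)$ and decreasing sequences
$(b_{i,\xi}:\xi<\lambda_i)$ in $L$. Also choose an increasing
$(y_i:i<\theta)$ and a decreasing $(z_i:i<\theta)$. Then
\begin{equation}\label{four}
\{(a_{i,\xi},b_{i,\xi},y_i,z_i):i<\theta,\ \xi<\lambda_i\}
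\end{equation}
is an antichain of size $\lambda$ in $L^4$.

(1) Let $\lhd$ be the order on $\theta$ obtained from a
$\square(\theta)$-sequence as in section~\ref{square}, with $S$ the set of
all limit ordinals below $\theta$. It has the following property.
\begin{itemize}
\item[$(**)$] For any finitely many injections $x_k:\theta\to\theta$ there
are $i<j$ with $x_k(i)\lhd x_k(j)$ for all $k$, and there are $i<j$ with
$x_k(j)\lhd x_k(i)$ for all $k$.
\end{itemize}
To see this, choose a strictly increasing map $\gamma\mapsto i(\gamma)$ on
$S$ with $x_k(i(\gamma))\ge\gamma$ for all $k$, and apply \ref{tuples}. As
$B_0$ and $B_1$ are both unbounded, we can take $\gamma<\gamma'$ or
$\gamma>\gamma'$.

Let $L$ be the sum of the blocks $\lambda_x+\lambda_x^*$ along
$(\theta,\lhd)$. By (\ref{four}), $L^4$ has an antichain of size $\lambda$.
Suppose that $A\subseteq L^3$ is an antichain of size $\lambda$. For each
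$i<\theta$ choose $A_i\subseteq A$ of size $\lambda_i^+$ on which each
coordinate stays in one block and is constant or injective. At least two
coordinates are injective on $A_i$, and their blocks must have indices
above $i$. Pick $t_i\in A_i$, and let $x_k(i)$ be the index of the block
containing its $k$-th coordinate.

Pass to a subsequence of length $\theta$ and permute the coordinates, so
that $x_1,x_2$ are injective and $x_3$ is injective or constant. If $x_3$
is constant, we may also assume that the third coordinate of $t_i$ is
weakly monotone in $i$. Apply $(**)$ to those $x_k$ that are injective.
One of the two resulting pairs gives distinct comparable elements
$t_i,t_j$ of $A$, a contradiction.

(2) Suppose that some finite power of $L$ has an antichain of size
$\lambda$. Since $\lambda$ is a strong limit, the Erd\H os--Rado theorem
and the argument of \ref{wc} give copies of all $\lambda_i$ and
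$\lambda_i^*$ in $L$. By (\ref{four}), $L^4$ has an antichain of size
$\lambda$. This proves the first assertion.

Now assume $\theta\to(\theta)^2_2$. Let $I_i$ be the initial segment of $L$
generated by $\{a_{i,\xi}:\xi<\lambda_i\}$. These segments have different
cofinalities, so they are distinct. Passing to a subsequence, we may assume
that they strictly increase or strictly decrease with $i$. In the first
case, replace the $i$-th sequence by a tail lying outside
$\bigcup_{j<i}I_j$; this is possible because $\lambda_i$ is regular and
$i<\lambda_i$. Then $a_{i,\xi}<a_{j,\zeta}$ whenever $i<j$, and the
coordinate $y_i$ can be omitted from (\ref{four}). In the second case, take
a tail outside $I_{i+1}$ and omit $z_i$. Either way, $L^3$ has an antichain
of size $\lambda$.
\end{proof}

\begin{proof}[Proof of \ref{class}]
In $\LL$, GCH holds, and $\square(\theta)$ holds for every uncountable
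regular $\theta$ that is not weakly compact. For regular $\lambda$ the
theorem follows from \ref{inL}, \ref{wc} and \ref{alephone}. For singular
$\lambda$ the case $n=2$ is Farley's theorem, and the cases $n\ge3$ are
settled by \ref{singular}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic},
Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{CLN} R. Carroy, M. Levine and L. Notaro, \emph{Some questions on
entangled linear orders}, arXiv:2507.17503.

\bibitem{Fa} J. D. Farley, \emph{Cardinalities of infinite antichains in
products of chains}, Algebra Universalis 42 (1999), 235--238.

\bibitem{GS} M. Goldstern and S. Shelah, \emph{Antichains in products of
linear orders}, Order 19 (2002), 213--222; arXiv:math/9902054.

\bibitem{HP} M. Haviar and M. Plo\v s\v cica, \emph{On order-polynomial
completeness of lattices}, Algebra Universalis 39 (1998), 217--219.

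\bibitem{IR} T. Inamdar and A. Rinot, \emph{Walks on uncountable ordinals
and non-structure theorems for higher Aronszajn lines}, arXiv:2410.08757.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible
hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{Mo} J. T. Moore, \emph{A five element basis for the uncountable
linear orders}, Ann. of Math. 163 (2006), 669--688.

\bibitem{Sh} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29,
Oxford University Press, 1994.

\bibitem{Sh462} S. Shelah, \emph{$\sigma$-entangled linear orders and
narrowness of products of Boolean algebras}, Fund. Math. 153 (1997),
199--275; arXiv:math/9609216.

\bibitem{To86} S. Todorcevic, \emph{Remarks on cellularity in products},
Compositio Math. 57 (1986), 357--372.

\bibitem{To87} S. Todorcevic, \emph{Partitioning pairs of countable
ordinals}, Acta Math. 159 (1987), 261--294.

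\bibitem{To07} S. Todorcevic, \emph{Walks on Ordinals and Their
Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
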